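\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\def\ep{\varepsilon}
\def\ph{\varphi}
\def\si{\sigma}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\loc{{\rm loc}}
\def\div{\mathop{\rm div}\nolimits}
\def\cqfd{\hfill$\Box$\par\bigskip}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\title{Homogenization of linear transport equations.\\ A necessary and sufficient condition.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider linear transport equations in $\RR^N$ whose drifts $b_\ep$ are locally equi-integrable and have invariant densities $\si_\ep$ bounded from above and from below. We prove that the weak limits of $\si_\ep u_\ep$ solve a transport equation if and only if there are approximate coordinates $w_\ep^1,\dots,w_\ep^N$ such that each $b_\ep\cdot\nabla w_\ep^i$ is compact in $L^1_\loc$. No periodicity, no gradient bound and no regularity of the limit drift are assumed. For $N\geq3$, compactness for $N-1$ of the coordinates is not enough. This settles the divergence free case left open by Briane. If $\si_\ep b_\ep$ is a cross product of gradients, one coordinate is enough as soon as these gradients are bounded in $L^{N-2}_\loc$, instead of $L^N_\loc$ in Briane's theorem, and the exponent $N-2$ is optimal. We also remove the Sobolev regularity assumptions from his strong convergence result.
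\end{abstract}

\section{Introduction}
This paper concerns the limit, along a sequence $\ep\to0$, of the transport equations
\begin{equation}\label{eque}
\left\{\begin{array}{ll}
\partial_t u_\ep-b_\ep\cdot\nabla_x u_\ep=0 & \mbox{in }(0,T)\times\RR^N,\ N\geq2,\\[1mm]
u_\ep(0,\cdot)=u_\ep^0 & \mbox{in }\RR^N,
\end{array}\right.
\end{equation}
when the drifts have invariant densities $\si_\ep$, that is, for a fixed constant $c>1$,
\begin{equation}\label{inv}
c^{-1}\leq\si_\ep\leq c\quad\mbox{and}\quad\div(\si_\ep b_\ep)=0\quad\mbox{in }\RR^N.
\end{equation}
Let $\si_0,\xi_0,v^0$ be the weak limits of $\si_\ep$, $\si_\ep b_\ep$, $\si_\ep u_\ep^0$, and let $b_0:=\xi_0/\si_0$. The natural candidate equation for a weak limit $v$ of $\si_\ep u_\ep$ is
\begin{equation}\label{eqv}
\left\{\begin{array}{ll}
\partial_t v-\div(b_0\,v)=\partial_t v-\xi_0\cdot\nabla_x(v/\si_0)=0 & \mbox{in }(0,T)\times\RR^N,\\[1mm]
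v(0,\cdot)=v^0 & \mbox{in }\RR^N.
\end{array}\right.
\end{equation}

It is known from Tartar \cite{Tar} and Amirat, Hamdache, Ziani \cite{AHZ} that \eqref{eqv} may fail because of memory effects. For periodic or locally periodic drifts in the plane, a limit transport equation was derived under ergodicity assumptions by Brenier \cite{Bre}, Hou, Xin \cite{HoXi}, E \cite{E} and Tassa \cite{Tas}. Peirone \cite{Pei} studied the link with the $G$-convergence of ordinary differential equations, and gave in that framework a condition for weak homogenization which is also necessary in the autonomous case. For $b_\ep(x)=b(x/\ep)$ with $b$ regular, periodic and divergence free, Briane and Herv\'e \cite{BrHe} showed in any dimension that homogenization holds if and only if almost all trajectories of $b$ have the same asymptotic velocity. Integral formulas for the limit in the periodic case are given by Briane and Casado-D\'iaz \cite{BCD}.

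The closest result to ours is the non-periodic theorem of Briane \cite[Theorem~2.2]{Bri}. He obtains \eqref{eqv} when
\begin{equation}\label{cross}
\si_\ep b_\ep=\nabla w_\ep^2\times\cdots\times\nabla w_\ep^N,
\end{equation}
and when there is one more function $w_\ep^1$ such that $0<b_\ep\cdot\nabla w_\ep^1$ converges strongly to a positive continuous function. The maps $W_\ep=(w_\ep^1,\dots,w_\ep^N)$ are required to be $C^1$, uniformly proper, and to converge locally uniformly and weakly in $W^{1,N}_\loc$ to a $C^1$ map. In the plane \eqref{cross} follows from \eqref{inv}. For $N\geq3$ he leaves open what happens under \eqref{inv} alone.

We answer this question, and we determine how much of the structure \eqref{cross} is needed.
\begin{itemize}
\item Under \eqref{inv} alone, homogenization holds if and only if there are maps $W_\ep$, converging in measure to a nondegenerate map, such that all $N$ sequences $b_\ep\cdot\nabla w_\ep^i$ are compact in $L^1_\loc$ (Theorem~\ref{thm.hom}). If this condition fails, no other drift gives a limit equation of the form \eqref{eqv}, even for fixed smooth data. For $N\geq3$, a classical shear flow shows that neither one nor $N-1$ functions suffice.
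\item Under \eqref{cross}, with gradients bounded in $L^{N-2}_\loc$ if $N\geq3$, the single function $w_\ep^1$ suffices, without properness or sign condition. Its existence is also necessary when $\xi_0\neq0$ a.e. The statement is false for every exponent smaller than $N-2$ (Theorem~\ref{thm.cross}).
\item If homogenization holds and the limit equation has forward and backward uniqueness, then strongly convergent data give strongly convergent solutions (Theorem~\ref{thm.str}). In the setting of \cite{Bri} this applies without any Sobolev regularity of $\si_0$ or $\xi_0$, and for every $p>1$.
\end{itemize}

Testing the equation with $\ph(t,W_\ep(x))$ is the idea of \cite{Bri}, an instance of the method of oscillating test functions. Building correctors by time averaging is classical in the approximation of semigroups \cite{Kur}. Here, however, $b_0$ is merely locally integrable and no limit semigroup is available. Our main tool is a chain rule for weak limits (Lemma~\ref{lem.chain}), which replaces the div-curl lemma and needs no gradient bound. The exponent $N-2$ corresponds to the threshold $m-1$, with $m=N-1$, known for the lower semicontinuity of polyconvex integrals of maps with values in $\RR^m$: see Celada, Dal Maso \cite{CDM} at the threshold and Mal\'y \cite{Mal} below it. Our use of $BV$ estimates on multiplicities and of thin tubes is inspired by these works. The flexibility of Jacobians for low exponents is studied in \cite{KRW}.

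Section~\ref{s.res} contains the statements and the proofs of the positive results. Section~\ref{s.exa} contains the two counterexamples and an illustration in the locally periodic case.

\subsubsection*{Notations}
\begin{itemize}
\item $(e_1,\dots,e_N)$ is the canonical basis, and $|E|$ is the Lebesgue measure of a set $E$. For a compact set $K$, $K_j$ is its closed $j$-neighbourhood.
\item $DW:=[\partial_{x_i}w^j]_{i,j}$ for $W=(w^1,\dots,w^N)$. Thus $DW^Tb=(b\cdot\nabla w^j)_j$.
\item The cross product is defined, for any $N\geq2$, by $\xi\cdot(\xi^2\times\cdots\times\xi^N)=\det(\xi,\xi^2,\dots,\xi^N)$.
\item Convergence \emph{in measure} means convergence in measure on every compact set.
\item ${\cal A}$ is the class of the measurable functions or maps on $\RR^N$ which are approximately differentiable a.e., and $\nabla w$, $DW$ then denote approximate derivatives. This class contains $BV_\loc$ \cite[Theorem~3.83]{AFP}.
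\item $q$ is the conjugate exponent of $p$, and $\omega_\kappa$ is a standard mollifier supported in the ball of radius $\kappa$.
\item $C$ is a constant independent of $\ep$, and $o_\ep$ is a quantity tending to $0$ with $\ep$.
\end{itemize}

\section{The main results}\label{s.res}
Throughout the paper we assume \eqref{inv}, with $\si_\ep$ measurable, together with
\begin{equation}\label{reg}
b_\ep\in L^\infty(\RR^N)^N\cap W^{1,1}_\loc(\RR^N)^N,\qquad\div b_\ep\in L^\infty(\RR^N),
\end{equation}
\begin{equation}\label{lim}
\si_\ep\rightharpoonup\si_0\ \mbox{ weakly-$*$ in }L^\infty(\RR^N),\qquad\si_\ep b_\ep\rightharpoonup\xi_0\ \mbox{ weakly in }L^1_\loc(\RR^N)^N.
\end{equation}
No uniformity in $\ep$ is required in \eqref{reg}. By the Dunford--Pettis theorem, \eqref{lim} amounts, up to a subsequence, to the equi-integrability of $b_\ep$ on compact sets.

By the DiPerna--Lions theory \cite[Sections~II and III]{DiLi}, $b_\ep$ has an a.e.\ defined flow $X_\ep(t,x)$, $t\in\RR$, with the group property, and the renormalized solution to \eqref{eque} is $u_\ep(t,x)=u_\ep^0(X_\ep(t,x))$. Bounded solutions to the continuity equation are unique, so \eqref{inv} implies that $X_\ep(t):=X_\ep(t,\cdot)$ preserves the measure $\mu_\ep:=\si_\ep\,dx$. In particular $\|u_\ep(t)\|_{L^p}\leq c^{2/p}\|u_\ep^0\|_{L^p}$. By mollification, for $w\in W^{1,1}_\loc(\RR^N)$ and $t\in\RR$,
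\begin{equation}\label{traj}
w(X_\ep(t,x))-w(x)=\int_0^t(b_\ep\cdot\nabla w)(X_\ep(s,x))\,ds\quad\mbox{for a.e. }x.
\end{equation}
For a sequence $\tau_\ep\neq0$ tending to $0$, we define the mean velocity and the averaging operator
\[
V_\ep(x):=\frac{X_\ep(\tau_\ep,x)-x}{\tau_\ep},\qquad A_\ep f(x):=\int_0^1f(X_\ep(s\tau_\ep,x))\,ds.
\]
Equation \eqref{eqv} is understood in the weak sense:
\begin{equation}\label{weak}
\int_0^T\!\!\int_{\RR^N}v\,(\partial_t\ph-b_0\cdot\nabla_x\ph)\,dx\,dt+\int_{\RR^N}v^0\ph(0,\cdot)\,dx=0\quad\forall\,\ph\in C^1_c([0,T)\times\RR^N).
\end{equation}

\begin{Thm}\label{thm.hom}
Under \eqref{inv}, \eqref{reg}, \eqref{lim}, the following assertions are equivalent.
\begin{itemize}
\item[$(i)$] Let $T>0$, and let $p\in(1,\infty]$ be such that $b_0\in L^q_\loc(\RR^N)^N$ (this always holds for $p=\infty$). If $u_\ep^0$ is bounded in $L^p(\RR^N)$ and $\si_\ep u_\ep^0\rightharpoonup v^0$, then every weak-$*$ cluster point of $\si_\ep u_\ep$ in $L^\infty(0,T;L^p(\RR^N))$ solves \eqref{eqv}.
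\item[$(ii)$] There exist $T>0$ and $a\in L^1_\loc(\RR^N)^N$ such that, for every fixed datum $u_\ep^0=u^0\in C^\infty_c(\RR^N)$, every weak-$*$ cluster point of $\si_\ep u_\ep$ solves $\partial_tv-\div(a\,v)=0$ in $(0,T)\times\RR^N$ with $v(0,\cdot)=\si_0u^0$.
\item[$(iii)$] For some sequence $\tau_\ep\neq0$ tending to $0$, $V_\ep\to b_0$ in measure.
\item[$(iv)$] There exist $W_\ep\in C^\infty(\RR^N)^N$ such that $W_\ep(x)-x\to0$ uniformly in $\RR^N$ and $DW_\ep^Tb_\ep\to b_0$ strongly in $L^1_\loc(\RR^N)^N$.
\item[$(v)$] There exist $W_\ep\in W^{1,1}_\loc(\RR^N)^N$ converging in measure to a map $W\in{\cal A}$ with $\det DW\neq0$ a.e., such that $DW_\ep^Tb_\ep$ is relatively compact in $L^1_\loc(\RR^N)^N$.
\end{itemize}
In this case $a=b_0$ in $(ii)$, and $DW_\ep^Tb_\ep\to DW^Tb_0$ in $(v)$.
\end{Thm}

When these assertions hold, we say that $b_\ep$ is \emph{homogenizable}. We now turn to the condition involving only one function: there exist $w_\ep^1\in W^{1,1}_\loc(\RR^N)$ such that
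\begin{equation}\label{clock}
w_\ep^1\to w^1\in{\cal A}\ \mbox{ in measure},\qquad\theta_\ep:=b_\ep\cdot\nabla w_\ep^1\to\theta_0\ \mbox{ in }L^1_\loc(\RR^N),\qquad\theta_0\neq0\ \mbox{ a.e.}
\end{equation}
The first requirement holds, up to additive constants and a subsequence, whenever $\nabla w_\ep^1$ is bounded in $L^1_\loc$.

\begin{Thm}\label{thm.cross}
Assume in addition that \eqref{cross} holds with locally Lipschitz functions $w_\ep^2,\dots,w_\ep^N$, which is automatic if $N=2$.
\begin{itemize}
\item[$(a)$] Suppose that $N=2$, or that $N\geq3$ and $\nabla w_\ep^2,\dots,\nabla w_\ep^N$ are bounded in $L^{N-2}_\loc$. Then \eqref{clock} holds for some $w_\ep^1$ if and only if $b_\ep$ is homogenizable and $\xi_0\neq0$ a.e.
\item[$(b)$] Suppose that \eqref{clock} holds, and that the maps $W_\ep=(w_\ep^1,\dots,w_\ep^N)$ are locally Lipschitz, one-to-one, and converge in measure to some $W\in{\cal A}$. Then $b_\ep$ is homogenizable, without any bound on the gradients.
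\item[$(c)$] Let $N\geq3$ and $0<r<N-2$. There exist smooth uniformly bounded drifts $b_\ep$ which are not homogenizable, although \eqref{cross} holds with $\si_\ep=1$ and with smooth functions whose gradients are bounded in $L^r_\loc$, and \eqref{clock} holds with $w_\ep^1=x_1$, $\theta_0=1$.
\end{itemize}
\end{Thm}

For the strong convergence we use the following uniqueness property, for every $T>0$ and both signs:
\begin{equation}\label{uni}
v\in L^\infty((0,T)\times\RR^N),\quad\partial_tv=\pm\div(b_0v),\quad v(0,\cdot)=0\qquad\Longrightarrow\qquad v=0.
\end{equation}

\begin{Thm}\label{thm.str}
Assume that $b_\ep$ is homogenizable and that \eqref{uni} holds. Let $p\in(1,\infty)$, and let $u_\ep^0$ be bounded in $L^p(\RR^N)$ and converge to $u^0$ in $L^1_\loc(\RR^N)$. Then $u_\ep$ converges strongly to some $u$ in $C^0([0,T];L^r_\loc(\RR^N))$ for every $r\in[1,p)$, and also for $r=p$ if $u_\ep^0\to u^0$ in $L^p(\RR^N)$. If $b_0\in L^q_\loc$, then $v=\si_0u$ solves \eqref{eqv} with $v^0=\si_0u^0$.

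Moreover, \eqref{uni} holds whenever $b_0$ is bounded and $DW^Tb_0=\theta_0e_1$, with $\theta_0\neq0$ a.e., for some locally bi-Lipschitz homeomorphism $W$ of $\RR^N$ onto itself.
\end{Thm}

\begin{Rem}
These results contain \cite[Theorem~2.2]{Bri}. Under its hypotheses $\si_\ep b_\ep$ is bounded in $L^{N/(N-1)}_\loc$, and both $(a)$ and $(b)$ of Theorem~\ref{thm.cross} apply. By the weak continuity of minors $\xi_0={\rm Cof}(DW)e_1$ is continuous, so $(i)$ holds for every $p>1$. The limit $W$ is a $C^1$-diffeomorphism, as shown in \cite{Bri}, and $DW^Tb_0=\theta_0e_1$ by Theorem~\ref{thm.hom}. Hence Theorem~\ref{thm.str} applies when $\xi_0$ is bounded. The further assumptions made in \cite{Bri} for strong convergence, namely $p>2$, $\si_0\in W^{1,\infty}$ and $b_\ep,\xi_0\in W^{1,p/(p-2)}_\loc$, are not needed.
\end{Rem}

\begin{Rem}
Equi-integrability cannot be weakened to a bound in $L^1_\loc$. Take $\si_\ep=1$ and $b_\ep=(1+h_\ep(x_2))e_1$, where $h_\ep\geq0$ is smooth and bounded for each $\ep$, tends to $0$ in measure, and tends to $1$ in the sense of distributions. Then $(ii)$ holds with $a=e_1$, while $b_\ep$ tends to $2e_1$ in the sense of distributions.
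\end{Rem}

The proofs rely on three lemmas, which are established at the end of the section.

\begin{Lem}\label{lem.ave}
Let $\tau_\ep\neq0$ tend to $0$, let $K$ be compact, and set $\tilde b_\ep:=1_{K_1}b_\ep$.
\begin{itemize}
\item[$(a)$] The function $\sup_{|s|\leq|\tau_\ep|}|X_\ep(s,x)-x|$ tends to $0$ in measure. In particular, the set $E_\ep$ of the $x\in K$ where it exceeds $1$ satisfies $|E_\ep|\to0$, and $V_\ep=A_\ep\tilde b_\ep$ a.e.\ in $K\setminus E_\ep$.
\item[$(b)$] If $f_\ep\to f$ in $L^1(\RR^N)$, then $A_\ep f_\ep\to f$ in $L^1(\RR^N)$.
\item[$(c)$] $A_\ep\tilde b_\ep$ is bounded in $L^1$ and equi-integrable, and $\si_\ep A_\ep\tilde b_\ep\rightharpoonup\xi_0$ weakly in $L^1(K)^N$.
\item[$(d)$] If $g$ is a measurable vector field and $g\cdot V_\ep\to\theta$ in measure, then $g\cdot b_0=\theta$ a.e.
\end{itemize}
\end{Lem}

\begin{Lem}\label{lem.chain}
Let $w_\ep\in W^{1,1}_\loc(\RR^N)$ converge in measure to $w\in{\cal A}$, and let $b_\ep\cdot\nabla w_\ep\to\theta$ in $L^1_\loc(\RR^N)$. If $\tau_\ep\to0$ so slowly that $(w_\ep-w)/\tau_\ep\to0$ in measure, then $\nabla w\cdot V_\ep\to\theta$ in measure. Consequently $b_0\cdot\nabla w=\theta$ a.e.
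\end{Lem}

\begin{Lem}\label{lem.rank}
Assume \eqref{cross}, with gradients bounded in $L^{N-2}_\loc$ if $N\geq3$. Assume that $H_\ep:=(w_\ep^2,\dots,w_\ep^N)$ converges in measure to $H=(w^2,\dots,w^N)\in{\cal A}$. Then $\nabla w^2,\dots,\nabla w^N$ are linearly independent a.e.\ in $\{\xi_0\neq0\}$.
\end{Lem}

We also use Whitney's theorem \cite[3.1.8 and 3.1.16]{Fed}: if $w\in{\cal A}$ and $\delta>0$, there is $\tilde w\in C^1(\RR^N)$ such that $w=\tilde w$ and $\nabla w=\nabla\tilde w$ outside a set of measure less than $\delta$. Applying Sard's theorem to countably many such $C^1$ maps, we get that for $\Phi:\RR^N\to\RR^N$ in ${\cal A}$ there is a Borel set $Z$ with
\begin{equation}\label{sard}
|Z|=0\quad\mbox{and}\quad\Phi(x)\in Z\ \mbox{ for a.e. $x$ such that }\det D\Phi(x)=0.
\end{equation}
Finally, \eqref{traj} and the invariance of $\mu_\ep$ give, for $\ph\in C^1_c(\RR^N)$,
\begin{equation}\label{lip}
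\|\ph\circ X_\ep(t)-\ph\circ X_\ep(s)\|_{L^1(\mu_\ep)}\leq|t-s|\,\|b_\ep\cdot\nabla\ph\|_{L^1(\mu_\ep)}\leq C_\ph|t-s|.
\end{equation}
So, for data bounded in $L^\infty$, the functions $t\mapsto\int\ph\,u_\ep(t)\,d\mu_\ep=\int u_\ep^0\,\ph\circ X_\ep(-t)\,d\mu_\ep$ are equi-Lipschitz. Hence, if $\si_\ep u_\ep\rightharpoonup v$ weakly-$*$, then $v$ has a weakly-$*$ continuous representative and
\begin{equation}\label{unif}
\int_{\RR^N}\ph\,u_\ep(t)\,d\mu_\ep\to\int_{\RR^N}\ph\,v(t)\,dx\quad\mbox{uniformly in }t\in[0,T],\mbox{ for every }\ph\in L^1(\RR^N).
\end{equation}

\bigskip\noindent{\bf Proof of Theorem~\ref{thm.hom}.}
The implications $(i)\Rightarrow(ii)$ and $(iv)\Rightarrow(v)$ are clear.

\medskip\noindent$(ii)\Rightarrow(iii)$.
Fix $t\in(0,\min(T,1))$. For a smooth function $F(s,x,y)$ with compact support in $[0,t]\times\RR^N\times\RR^N$, set
\begin{align*}
R_\ep(F):={}&\int F(t,x,X_\ep(t,x))\,d\mu_\ep-\int F(0,x,x)\,d\mu_\ep\\
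&-\int_0^t\!\!\int\big(\partial_sF-a(x)\cdot\nabla_xF\big)(s,x,X_\ep(s,x))\,d\mu_\ep\,ds.
\end{align*}
If $F=\psi(s,x)\,u^0(y)$, then $R_\ep(F)\to0$ by $(ii)$ and \eqref{unif}. A general $F$ is a $C^1$-limit of finite sums of such products with supports in a fixed compact set, and for functions supported in that set $|R_\ep(F)|\leq C\|F\|_{C^1}$. Thus $R_\ep(F)\to0$ for every $F$.

Let $K$ be compact, and let $\phi\in C_c^\infty(\RR^N)$ with $1_K\leq\phi\leq1_{K_1}$. Let $\tilde a\in C_c^\infty(\RR^N)^N$, and suppose that $t\|\tilde a\|_\infty\leq1$. For $\kappa\in(0,1)$ set $\Lambda:=\omega_\kappa*\min(|\cdot|,1)$. Then $|\nabla\Lambda|\leq1$, $|\Lambda-\min(|\cdot|,1)|\leq\kappa$, and $\Lambda(z)=1$ for $|z|\geq2$. We choose
\[
F(s,x,y):=\phi(y)\big[1-\Lambda\big(x-y+s\,\tilde a(y)\big)\big],
\]
and make the $\mu_\ep$-preserving change of variables $x=X_\ep(-s,y)$. Writing $z_\ep(s,y):=X_\ep(-s,y)-y+s\,\tilde a(y)$, we get
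\[
\int\phi\,\Lambda(z_\ep(t))\,d\mu_\ep=\Lambda(0)\int\phi\,d\mu_\ep+\int_0^t\!\!\int\phi\,\nabla\Lambda(z_\ep(s))\cdot\big(\tilde a-a\circ X_\ep(-s)\big)\,d\mu_\ep\,ds+o_\ep.
\]
Where the last integrand is nonzero, $X_\ep(-s,y)\in K_4$. This integrand is therefore bounded by
\[
|\tilde a-\tilde a\circ X_\ep(-s)|+\big(1_{K_4}|\tilde a-a|\big)\circ X_\ep(-s).
\]
Using \eqref{lip}, and letting $\ep\to0$ and then $\kappa\to0$, we obtain
\[
\limsup_{\ep\to0}\int_K\min(|z_\ep(t,y)|,1)\,dy\leq C_{\tilde a}\,t^2+c^2\,t\,\|a-\tilde a\|_{L^1(K_4)}.
\]
Divide by $t$, use $\min(|z|/t,1)\leq\min(|z|,1)/t$, let $t\to0$, and then let $\tilde a\to a$ in $L^1(K_4)$. This gives
\[
\lim_{t\to0^+}\,\limsup_{\ep\to0}\int_K\min\Big(\Big|\frac{X_\ep(-t,y)-y}{-t}-a(y)\Big|,1\Big)\,dy=0.
\]
A diagonal argument over increasing balls yields $\tau_\ep\to0^-$ such that $V_\ep\to a$ in measure. By Lemma~\ref{lem.ave}$(d)$, $a=b_0$.

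\medskip\noindent$(iii)\Rightarrow(iv)$.
Fix a closed ball $K$. Let $f_\ep$ be equal to $\tilde b_\ep$ where $|\tilde b_\ep|\leq|\tau_\ep|^{-1/2}$, and to $0$ elsewhere. By equi-integrability, $f_\ep-\tilde b_\ep\to0$ in $L^1(\RR^N)^N$. Set
\[
Z_\ep(x):=\tau_\ep\int_0^1(1-s)\,f_\ep(X_\ep(s\tau_\ep,x))\,ds,\qquad\mbox{so that}\quad\|Z_\ep\|_\infty\leq|\tau_\ep|^{1/2}.
\]
By the group property,
\[
Z_\ep(X_\ep(t,x))=\frac1{\tau_\ep}\int_t^{t+\tau_\ep}(t+\tau_\ep-s)\,f_\ep(X_\ep(s,x))\,ds,
\]
whose derivative in $t$ is $(A_\ep f_\ep-f_\ep)(X_\ep(t,x))$. Since $Z_\ep\circ X_\ep$ solves the transport equation, letting $t\to0$ gives $(b_\ep\cdot\nabla)Z_\ep=A_\ep f_\ep-f_\ep$ in the sense of distributions. By $(iii)$, Lemma~\ref{lem.ave} and Vitali's theorem, $A_\ep\tilde b_\ep\to b_0$ in $L^1(K)^N$. Therefore
\[
b_\ep+(b_\ep\cdot\nabla)Z_\ep=(b_\ep-f_\ep)+A_\ep(f_\ep-\tilde b_\ep)+A_\ep\tilde b_\ep\to b_0\quad\mbox{in }L^1(K)^N.
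\]
For fixed $\ep$ we have $b_\ep\in W^{1,1}_\loc$ and $Z_\ep\in L^\infty$. So the commutator lemma \cite[Lemma~II.1]{DiLi} shows that $(b_\ep\cdot\nabla)(\omega_\kappa*Z_\ep)\to(b_\ep\cdot\nabla)Z_\ep$ in $L^1_\loc$ as $\kappa\to0$. For $\kappa_\ep$ small enough, the map $W_\ep(x):=x+(\omega_{\kappa_\ep}*Z_\ep)(x)$ thus satisfies $(iv)$ with $L^1(K)$ in place of $L^1_\loc$. A diagonal argument in $K$ gives $(iv)$.

\medskip\noindent$(iv)\Rightarrow(i)$.
First let $p=\infty$, and let $\ph\in C^1_c([0,T)\times\RR^N)$. The functions $\ph_\ep(t,x):=\ph(t,W_\ep(x))$ are supported in a fixed compact set. The invariance of $\mu_\ep$ gives
\[
\int_0^T\!\!\int\si_\ep u_\ep\,(\partial_t\ph_\ep-b_\ep\cdot\nabla_x\ph_\ep)\,dx\,dt+\int\si_\ep u_\ep^0\,\ph_\ep(0,\cdot)\,dx=0.
\]
Both $\ph_\ep$ and $\partial_t\ph_\ep$ converge uniformly, and
\[
b_\ep\cdot\nabla_x\ph_\ep=DW_\ep^Tb_\ep\cdot(\nabla_x\ph)(t,W_\ep)\to b_0\cdot\nabla_x\ph\quad\mbox{strongly in }L^1.
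\]
This yields \eqref{weak}.

Now let $p<\infty$, and let $\si_\ep u_\ep\rightharpoonup v$ along a subsequence. Let $T_k$ be the truncation at levels $\pm k$. Then $T_k(u_\ep)$ is the solution with datum $T_k(u_\ep^0)$. Along a further subsequence, $\si_\ep T_k(u_\ep)\rightharpoonup v_k$ and $\si_\ep T_k(u_\ep^0)\rightharpoonup v_k^0$ for every integer $k$, and $(v_k,v_k^0)$ satisfies \eqref{weak}. Since $|u-T_k(u)|\leq k^{1-p}|u|^p$, we have $v_k\to v$ and $v_k^0\to v^0$ in $L^1$. These sequences are bounded in $L^p$, so they also converge weakly in $L^p$. As $b_0\in L^q_\loc$, we may let $k\to\infty$ in \eqref{weak}.

\medskip\noindent$(v)\Rightarrow(iii)$.
By Lemma~\ref{lem.chain}, the only possible cluster point of $DW_\ep^Tb_\ep$ is $DW^Tb_0$, so the whole sequence converges to it. Choose $\tau_\ep\to0$ such that $(W_\ep-W)/\tau_\ep\to0$ in measure. The same lemma gives $DW^T(V_\ep-b_0)\to0$ in measure. Since $DW$ is invertible a.e., $V_\ep\to b_0$ in measure.\cqfd

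\noindent{\bf Proof of Theorem~\ref{thm.cross}.}
$(a)$ Assume \eqref{clock}. It is enough to prove the conclusion along some subsequence of an arbitrary subsequence, since $(i)$ only involves cluster points. The gradients of $w_\ep^2,\dots,w_\ep^N$ are bounded in $L^1_\loc$; for $N=2$ this follows from \eqref{cross} and \eqref{lim}. After subtracting constants and extracting, we may thus assume that $w_\ep^i\to w^i\in BV_\loc$ in $L^1_\loc$ for $i\geq2$. By \eqref{cross}, $DW_\ep^Tb_\ep=\theta_\ep e_1$. Lemma~\ref{lem.chain} then gives
\[
b_0\cdot\nabla w^1=\theta_0\neq0\quad\mbox{and}\quad b_0\cdot\nabla w^i=0\ \mbox{ for }i\geq2,\quad\mbox{a.e. in }\RR^N.
\]
Hence, almost everywhere, $\xi_0\neq0$ and $\nabla w^1$ is not in the span of $\nabla w^2,\dots,\nabla w^N$. These $N-1$ vectors are independent by Lemma~\ref{lem.rank}. So $\det DW\neq0$ a.e., and $(v)$ holds.

Conversely, let $W_\ep$ satisfy $(iv)$, and assume that $\xi_0\neq0$ a.e. By Fubini's theorem, almost every unit vector $e$ satisfies $e\cdot b_0\neq0$ a.e. For such an $e$, the function $w_\ep^1:=e\cdot W_\ep$ satisfies \eqref{clock}.

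\smallskip\noindent$(b)$ We have $\det DW_\ep=\si_\ep\theta_\ep$. By the area formula, $\int_Kg(W_\ep)\,\si_\ep|\theta_\ep|\,dx\leq\int g\,dy$ for $K$ compact and $0\leq g\in C^0_c(\RR^N)$. Passing to the limit, the image of $\si_0|\theta_0|\,dx$ under $W$ is bounded by Lebesgue's measure. So preimages of null sets under $W$ are null, and \eqref{sard} gives $\det DW\neq0$ a.e. Again $(v)$ holds.

\smallskip\noindent$(c)$ This is proved in Sections~\ref{ss.shear} and~\ref{ss.sub}.\cqfd

\noindent{\bf Proof of Theorem~\ref{thm.str}.}
By $(iv)$, the sequence $-b_\ep$ is also homogenizable. Hence $(i)$, \eqref{uni} and \eqref{unif} show that, for $f_\ep$ bounded in $L^\infty(\RR^N)$,
\begin{equation}\label{zero}
\si_\ep f_\ep\rightharpoonup0\quad\Longrightarrow\quad\sup_{|t|\leq T}\Big|\int\ph\;f_\ep\circ X_\ep(t)\,d\mu_\ep\Big|\to0\quad\forall\,\ph\in L^1(\RR^N).
\end{equation}
Let $g\in C^1_c(\RR^N)$ and $t\in[0,T]$. For the same reasons, the whole sequence $\si_\ep\,g\circ X_\ep(t)$ converges weakly-$*$, say to $\si_0G$. For $K$ compact, the function $f_\ep:=1_K(g\circ X_\ep(t)-G)$ satisfies $\si_\ep f_\ep\rightharpoonup0$. So by \eqref{zero},
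\[
\int f_\ep^2\,d\mu_\ep=\int g\;f_\ep\circ X_\ep(-t)\,d\mu_\ep-\int1_KG\,f_\ep\,d\mu_\ep\to0.
\]
Together with \eqref{lip} and the $L^\infty$ bound, this shows that $g\circ X_\ep$ converges in $C^0([0,T];L^p_\loc)$. By density and the $L^p$ estimate, $u^0\circ X_\ep$ converges in the same space to some $u$.

It remains to estimate $u_\ep-u^0\circ X_\ep=(u_\ep^0-u^0)\circ X_\ep$. Applying \eqref{zero} to $\min(|u_\ep^0-u^0|,1)$, we see that this difference tends to $0$ in measure, uniformly in $t$. It is bounded in $L^p$, so it tends to $0$ in $C^0([0,T];L^r_\loc)$ for $r<p$. If $u_\ep^0\to u^0$ in $L^p(\RR^N)$, the $L^p$ estimate gives the case $r=p$. Finally $\si_\ep u_\ep\rightharpoonup\si_0u$, and $(i)$ provides the limit equation.

We now prove the last assertion. Let $v$ be as in the left-hand side of \eqref{uni}. In the variables $y=(y_1,y')=W(x)$, set
\[
\tilde u:=(v/\si_0)\circ W^{-1},\qquad\tilde\theta:=\theta_0\circ W^{-1},\qquad m:=(\si_0\circ W^{-1})\,|\det DW^{-1}|.
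\]
The function $m$ is locally bounded from above and away from zero. Testing $\div\xi_0=0$ and the equation for $v$ with Lipschitz functions of $W(x)$, we get
\[
\partial_{y_1}(m\tilde\theta)=0,\qquad\partial_t(m\tilde u)=\pm\partial_{y_1}(m\tilde\theta\,\tilde u),\qquad\tilde u(0,\cdot)=0.
\]
For a.e.\ $y'$ these equations hold in the variables $(t,y_1)$, and $m\tilde\theta$ is a nonzero constant. So $s(y_1):=\int_0^{y_1}\tilde\theta(z,y')^{-1}dz$ is monotone and locally bi-Lipschitz. Since $\partial_{y_1}W^{-1}=(b_0\circ W^{-1})/\tilde\theta$, we have
\[
|W^{-1}(y_1,y')-W^{-1}(0,y')|\leq\|b_0\|_\infty\,|s(y_1)|.
\]
The left-hand side tends to infinity with $|y_1|$, so $s$ maps $\RR$ onto $\RR$. In the variable $s$ the equation reads $\partial_t\tilde u=\pm\partial_s\tilde u$ in $(0,T)\times\RR$, with zero datum. Hence $\tilde u=0$.\cqfd

\noindent{\bf Proof of Lemma~\ref{lem.ave}.}
$(a)$ The function $L_\ep(x):=\int_{-|\tau_\ep|}^{|\tau_\ep|}|\tilde b_\ep|(X_\ep(s,x))\,ds$ satisfies $\|L_\ep\|_{L^1}\leq C|\tau_\ep|$. If $x\in K$ and $L_\ep(x)<1$, the trajectory of $x$ cannot reach distance $1$ from $x$ for $|s|\leq|\tau_\ep|$. It then stays in $K_1$, and $|X_\ep(s,x)-x|\leq L_\ep(x)$.

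\smallskip\noindent$(b)$ The operator $A_\ep$ is a contraction of $L^1(\mu_\ep)$, and by \eqref{lip} $A_\ep\ph\to\ph$ in $L^1$ for $\ph\in C^1_c(\RR^N)$. We conclude by density.

\smallskip\noindent$(c)$ Split $\tilde b_\ep$ into a uniformly bounded part and a part uniformly small in $L^1$. Since $A_\ep$ contracts both $L^\infty$ and $L^1(\mu_\ep)$, the sequence $A_\ep\tilde b_\ep$ is bounded in $L^1$ and equi-integrable. The adjoint $A_\ep^*$ for $\mu_\ep$ is the averaging operator associated with $-\tau_\ep$. If $\phi\in L^\infty$ vanishes outside $K$, then $A_\ep^*\phi-\phi$ is bounded and, by $(b)$, tends to $0$ in $L^1$. By the equi-integrability of $\tilde b_\ep$,
\[
\int\phi\,A_\ep\tilde b_\ep\,d\mu_\ep=\int(A_\ep^*\phi)\,\tilde b_\ep\,d\mu_\ep=\int\phi\,\si_\ep b_\ep\,dx+o_\ep\to\int\phi\,\xi_0\,dx.
\]

\noindent$(d)$ On $K\cap\{|g|\leq M\}$ we have $g\cdot A_\ep\tilde b_\ep\to\theta$ in $L^1$, by $(a)$, $(c)$ and Vitali's theorem. Multiplying by $\si_\ep$ and using $(c)$, we get $g\cdot\xi_0=\si_0\theta$ on this set.\cqfd

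\noindent{\bf Proof of Lemma~\ref{lem.chain}.}
Fix a compact set $K$, and write $x_\ep:=X_\ep(\tau_\ep,x)$. By \eqref{traj}, for a.e.\ $x\in K\setminus E_\ep$,
\[
\frac{w_\ep(x_\ep)-w_\ep(x)}{\tau_\ep}=A_\ep\big(1_{K_1}b_\ep\cdot\nabla w_\ep\big)(x).
\]
The right-hand side tends to $\theta$ in $L^1(K)$ by Lemma~\ref{lem.ave}$(b)$. For $\lambda>0$, the invariance of $\mu_\ep$ gives
\[
\big|\{x\in K\setminus E_\ep:|w_\ep-w|(x_\ep)>\lambda|\tau_\ep|\}\big|\leq c^2\,\big|\{y\in K_1:|w_\ep-w|(y)>\lambda|\tau_\ep|\}\big|\to0.
\]
We may thus replace $w_\ep$ by $w$ at both points:
\begin{equation}\label{quot}
\frac{w(x_\ep)-w(x)}{\tau_\ep}\to\theta(x)\quad\mbox{in measure on }K.
\end{equation}
Let $\delta>0$, and let $\tilde w$ be given by Whitney's theorem. Outside a set of $x$ of measure at most $(1+c^2)\delta$, we have $w(x)=\tilde w(x)$, $\nabla w(x)=\nabla\tilde w(x)$ and $w(x_\ep)=\tilde w(x_\ep)$. For such $x\in K\setminus E_\ep$,
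\[
\Big|\frac{w(x_\ep)-w(x)}{\tau_\ep}-\nabla w(x)\cdot V_\ep(x)\Big|\leq\varpi(|x_\ep-x|)\,|A_\ep\tilde b_\ep(x)|,
\]
where $\varpi$ is a modulus of continuity of $\nabla\tilde w$ on $K_1$. The right-hand side tends to $0$ in measure on $K$, by Lemma~\ref{lem.ave}$(a)$ and $(c)$. Since $\delta$ is arbitrary, \eqref{quot} yields $\nabla w\cdot V_\ep\to\theta$ in measure. A sequence $\tau_\ep$ as in the statement always exists, so the last assertion follows from Lemma~\ref{lem.ave}$(d)$.\cqfd

\noindent{\bf Proof of Lemma~\ref{lem.rank}.}
Write $x=(x_1,x')$, and let $D'$, $\nabla'$ denote derivatives in $x'$. By \eqref{cross}, $\si_\ep b_\ep\cdot e_1=\det D'H_\ep$. Let $\phi\in C^1_c(\RR^N)$, and let $g(s,h)$ belong to $C^1_c(\RR\times\RR^{N-1})^{N-1}$. Piola's identity in the variables $x'$ gives
\[
\int\phi\,(\div_hg)(x_1,H_\ep)\,\si_\ep b_\ep\cdot e_1\,dx=-\int\nabla'\phi\cdot{\rm Cof}(D'H_\ep)\,g(x_1,H_\ep)\,dx.
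\]
The cofactors are minors of order $N-2$, equal to $1$ if $N=2$, so they are bounded in $L^1_\loc$. On the left, $(\div_hg)(x_1,H_\ep)$ is bounded and converges in measure, while $\si_\ep b_\ep$ converges weakly in $L^1_\loc$. Let $\nu$ be the image of the finite signed measure $\phi\,\xi_0\cdot e_1\,dx$ under $\Phi(x):=(x_1,H(x))$. In the limit we obtain
\[
\Big|\int\div_hg\,d\nu\Big|\leq C_\phi\,\|g\|_\infty.
\]
Thus $\nabla_h\nu$ is a finite measure. Consequently the convolution $\nu_\kappa$ of $\nu$ with $\omega_\kappa$, in the variable $h$ only, satisfies $\|\nu_\kappa-\nu\|\leq C_\phi\,\kappa$ in total variation.

Let $Z\subset\RR^N$ be a null Borel set. Its slice at $x_1$ is null for a.e.\ $x_1$, so
\[
\nu_\kappa(Z)=\int\phi\,\xi_0\cdot e_1\Big(\int_{\RR^{N-1}}1_Z(x_1,H(x)+h)\,\omega_\kappa(h)\,dh\Big)dx=0.
\]
Hence $\nu(Z)=0$. Since $\phi$ is arbitrary, $\xi_0\cdot e_1=0$ a.e.\ in $\Phi^{-1}(Z)$. Taking for $Z$ the set in \eqref{sard}, we conclude that $\det D'H=\det D\Phi\neq0$ a.e.\ in $\{\xi_0\cdot e_1\neq0\}$. The other components of $\xi_0$ are treated by permuting the coordinates.\cqfd

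\section{Examples}\label{s.exa}
The first two examples show that the hypotheses above cannot be relaxed, and they prove Theorem~\ref{thm.cross}$(c)$. In both of them $\si_\ep=1$, and $\gamma(t):=(-1)^{\lfloor t\rfloor}$ denotes the square wave. The third example shows how Theorem~\ref{thm.hom} is applied in the absence of \eqref{cross}.

\subsection{The shear flow}\label{ss.shear}
Let $N\geq3$ and $\delta_\ep\to0$, and set
\[
g_\ep(t):=(\omega_{\delta_\ep}*\gamma)(t/\ep),\qquad b_\ep(x):=e_1+g_\ep(x_2)\,e_N.
\]
This is a shear flow of the classical type \cite{Tar,AHZ}. It is divergence free and $b_0=e_1$. The $N-1$ functions $w^i:=x_i$, $1\leq i\leq N-1$, satisfy $b_\ep\cdot\nabla w^1=1$ and $b_\ep\cdot\nabla w^i=0$ for $2\leq i\leq N-1$. However $X_\ep(t,x)=x+t\,b_\ep(x)$, so $V_\ep=b_\ep$ for every choice of $\tau_\ep$, and $(iii)$ fails. For a fixed smooth datum, the weak limit of $u_\ep$ is
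\[
\tfrac12\big[u^0(x+te_1+te_N)+u^0(x+te_1-te_N)\big].
\]
Therefore, for $N\geq3$, the theorem of \cite{Bri} does not extend to general divergence free fields with one function, or even with $N-1$ functions.

Now let $N=3$ and $0<r<1$. We have $b_\ep=\nabla w_\ep^2\times\nabla w_\ep^3$ with $w_\ep^2:=x_2$ and $w_\ep^3:=x_3-x_1g_\ep(x_2)$. For $K$ compact,
\[
\int_K|\nabla w_\ep^3|^r\,dx\leq C_K\big(1+\delta_\ep\,(\ep\delta_\ep)^{-r}\big),
\]
which is bounded if $\delta_\ep=\ep^{r/(1-r)}$. This proves Theorem~\ref{thm.cross}$(c)$ for $N=3$.

\subsection{The subcritical case}\label{ss.sub}
Let $N\geq4$ and $n:=N-2$. It is enough to consider $1\leq r<n$. We look for first integrals which are constant, except for one of them equal to $x_2$, near the interfaces between sliding layers. The building block is the following lemma, where $Q:=(0,1)^n$.

\begin{Lem}\label{lem.cell}
Let $n\geq2$ and $1\leq r<n$. There is a constant $C$ such that, for every $\delta\in(0,1)$, there exist $\Psi\in C_c^\infty(Q)^n$ and $\chi:Q\to[0,1]$ with $1-\chi\in C_c^\infty(Q)$, for which $J:=\chi\det D\Psi$ satisfies
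\[
\|D\Psi\|_{L^r(Q)}\leq C,\qquad\|\nabla\chi\|_{L^r(Q)}\leq\delta,\qquad|J|\leq C,\qquad|\{y\in Q:J(y)\neq1\}|\leq\delta.
\]
\end{Lem}

Take $\Psi,\chi,J$ for $\delta=\ep$, and extend them by $\ZZ^n$-periodicity. Define
\[
Y_\ep(x):=\frac1\ep\big(x_3-x_1\gamma(x_4/\ep),\,x_4,\dots,x_N\big)\in\RR^n,
\]
\[
w_\ep^1:=x_1,\qquad w_\ep^2:=x_2\,\chi(Y_\ep),\qquad(w_\ep^3,\dots,w_\ep^N):=\ep\,\Psi(Y_\ep).
\]

\begin{Pro}\label{pro.sub}
The functions $w_\ep^i$ are smooth and their gradients are bounded in $L^r_\loc$. The drift $b_\ep:=\nabla w_\ep^2\times\cdots\times\nabla w_\ep^N$ is uniformly bounded, and $b_\ep\cdot\nabla w_\ep^1\to1$ in $L^q_\loc$ for every $q<\infty$. Nevertheless $b_\ep$ is not homogenizable.
\end{Pro}

\noindent{\bf Proof of Proposition~\ref{pro.sub}.}
Near the hyperplanes $\{x_4\in\ep\ZZ\}$ we have $\chi(Y_\ep)=1$ and $\Psi(Y_\ep)=0$. In each layer between two consecutive hyperplanes, $\gamma(x_4/\ep)$ is constant. So the functions $w_\ep^i$ are smooth, and
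\[
|\nabla w_\ep^2|\leq1+C\,\ep^{-1}|x_2|\,|\nabla\chi|(Y_\ep),\qquad|\nabla w_\ep^i|\leq C\,|D\Psi|(Y_\ep)\quad\mbox{for }i\geq3.
\]
For fixed $(x_1,x_2)$, the map $Y_\ep$ is in each layer a translation followed by the dilation of ratio $1/\ep$. The $L^r_\loc$ bounds thus follow from periodicity and Lemma~\ref{lem.cell}.

The vector $B_\ep:=e_1+\gamma(x_4/\ep)\,e_3$ is orthogonal to $\nabla w_\ep^2,\dots,\nabla w_\ep^N$, so $b_\ep$ is parallel to it. The first component of $b_\ep$ is the Jacobian of $(w_\ep^2,\dots,w_\ep^N)$ with respect to $(x_2,\dots,x_N)$. This Jacobian is block triangular and equals $J(Y_\ep)$. Hence
\[
b_\ep=J(Y_\ep)\,B_\ep,\qquad b_\ep\cdot\nabla w_\ep^1=J(Y_\ep).
\]
The function $J(Y_\ep)$ is uniformly bounded and tends to $1$ in measure, so $b_0=e_1$. It is constant along the lines directed by $B_\ep$, so $X_\ep(t,x)=x+t\,b_\ep(x)$. Thus $V_\ep=b_\ep$ for every $\tau_\ep$, while $|b_\ep-e_1|\to1$ in measure. Assertion $(iii)$ fails.\cqfd

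\noindent{\bf Proof of Lemma~\ref{lem.cell}.}
Let $\eta,\alpha\in(0,1/4)$. The constants below do not depend on $\eta$ or $\alpha$.

\smallskip\noindent{\it First step: a folded map.}
By mollifying the distance to $\ZZ$, we get a smooth $1$-periodic function $\ell$ with $|\ell|,|\ell'|\leq1$, such that $\ell'=\pm1$ on an open subset of $(0,1)$ of measure at least $1-\eta$. Let $\zeta\in C_c^\infty(Q;[0,1])$ be equal to $1$ on an open set of measure at least $1-\eta$. For an integer $k\geq\max(1,\|\nabla\zeta\|_\infty)$, set
\[
F(y):=k^{-1}\zeta(y)\,\big(\ell(ky_1),\dots,\ell(ky_n)\big).
\]
Then $|DF|\leq C$. Moreover $F$ is locally affine with orthogonal gradient in an open set $\Omega\subset Q$ with $|\Omega|\geq1-(n+1)\eta$. By Vitali's covering theorem, finitely many disjoint closed balls $B_j=\overline B(y^j,r_j)$, contained in $\Omega\cap\{\det DF=-1\}$, cover this set up to measure $\eta$. In $B_j$ we have $F(y)=F(y^j)+O_j(y-y^j)$, with $O_j$ orthogonal and $\det O_j=-1$.

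\smallskip\noindent{\it Second step: reversing the orientation in a ball.}
The functions $(2-t^n)^{1/n}$ and $t$ differ by $O(1-t)$ near $t=1$. Gluing them with a cut-off of slope $O(1/\eta)$, we get $\rho\in C^\infty([0,1])$ with $|\rho|+|\rho'|\leq C$, such that $\rho(t)=(2-t^n)^{1/n}$ in $[0,1-\eta]$ and $\rho(t)=t$ near $1$. Fix a smooth function $\beta:[0,\infty)\to[0,1]$ equal to $0$ in $[0,1/2]$ and to $1$ in $[1,\infty)$. Set
\[
R(z):=\beta(|z|/\alpha)\,\rho(|z|)\,\frac z{|z|}\quad\mbox{for }|z|\leq1.
\]
The map $R$ is smooth, it is the identity near the unit sphere, and $|DR(z)|\leq C/|z|$. For $t=|z|\geq\alpha$ we have $\det DR=\rho'(t)(\rho(t)/t)^{n-1}$. This equals $-1$ for $\alpha\leq t\leq1-\eta$, and is bounded by $C$ for $t\geq1-\eta$.

\smallskip\noindent{\it Third step: conclusion.}
Outside the balls $B_j$ set $\Psi:=F$ and $\chi:=1$. In $B_j$, with $z:=(y-y^j)/r_j$, set
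\[
\Psi(y):=F(y^j)+r_j\,O_jR(z),\qquad\chi(y):=\beta\big(|z|/(2\alpha)\big).
\]
These functions are smooth and have the required supports. Since $\chi=0$ for $|z|\leq\alpha$, we have $|J|\leq C$. In $B_j$ we have $J=1$ for $2\alpha\leq|z|\leq1-\eta$, so $|\{J\neq1\}|\leq C(\eta+\alpha^n)$. Finally, since $r<n$,
\[
\int_Q|D\Psi|^r\,dy\leq C+C\sum_jr_j^n\int_{|z|<1}|z|^{-r}dz\leq C,\qquad\int_Q|\nabla\chi|^r\,dy\leq C\sum_j(\alpha r_j)^{n-r}.
\]
We first choose $\eta$ small, which fixes the balls, and then $\alpha$ small.\cqfd

\begin{Rem}
The optimality of $N-2$ refers to Theorem~\ref{thm.cross}$(a)$, where no pointwise sign is imposed on $\theta_\ep$. In Proposition~\ref{pro.sub}, $\theta_\ep$ equals $1$ only outside a set of vanishing measure, and the maps $W_\ep$ are not one-to-one. By Theorem~\ref{thm.cross}$(b)$, the latter feature cannot be avoided.
\end{Rem}

\subsection{The locally periodic case}\label{ss.per}
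Let $b(x,y)$ and $\si(x,y)$ be $C^1$, bounded with bounded derivatives, and $\ZZ^N$-periodic in $y$. Assume that $c^{-1}\leq\si\leq c$ and $\div_x(\si b)=\div_y(\si b)=0$. Set $b_\ep(x):=b(x,x/\ep)$ and $\si_\ep(x):=\si(x,x/\ep)$. Then \eqref{inv}, \eqref{reg}, \eqref{lim} hold with $b_0=\langle\si b\rangle/\langle\si\rangle$, where $\langle\cdot\rangle$ is the mean in $y$. Let $\Theta(s,x,y)$ be the flow of $y\mapsto b(x,y)$, with $x$ frozen.

\begin{Pro}\label{pro.per}
If $\Theta(S,x,y)/S\to b_0(x)$ as $S\to\infty$ for a.e.\ $(x,y)$, then $b_\ep$ is homogenizable.
\end{Pro}

By Birkhoff's theorem, the hypothesis holds if the frozen flow is ergodic on the torus for a.e.\ $x$. The proposition is meant only as an illustration. For $b=b(y)$ and $\si=1$ its hypothesis is the condition of \cite{BrHe}, and related two-scale results can be found in \cite{E,JaTz}.

\bigskip\noindent{\bf Proof of Proposition~\ref{pro.per}.}
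The function $Z_S(x,y):=S^{-1}\int_0^S(\Theta(s,x,y)-y)\,ds$ is $C^1$ and periodic in $y$. It satisfies $b+(b\cdot\nabla_y)Z_S=U_S$, where $U_S:=(\Theta(S,x,y)-y)/S$. So $W_\ep^S(x):=x+\ep Z_S(x,x/\ep)$ satisfies
\[
(DW_\ep^S)^Tb_\ep=U_S(x,x/\ep)+O_S(\ep).
\]
For $K$ compact, the distance in $L^1(K)$ from this field to $b_0$ tends, as $\ep\to0$, to $\int_K\langle|U_S-b_0|\rangle\,dx$. This quantity tends to $0$ as $S\to\infty$ by dominated convergence. Letting $S=S_\ep\to\infty$ slowly enough, we obtain $(v)$ with $W(x)=x$.\cqfd

\end{document}
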